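\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{introtheorem}{Theorem}
\newtheorem{introcor}[introtheorem]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{fact}[thm]{Fact}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newenvironment{claimproof}{\par\noindent\emph{Proof of the claim.}\space}{\hfill$\dashv$\par\medskip}

\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\rank}{rank}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CK}{\mathcal K}
\newcommand{\CL}{\mathcal L}
\newcommand{\CG}{\mathcal G}
\newcommand{\CU}{\mathcal U}
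\newcommand{\sub}{\subseteq}

\begin{document}

\title{Recovering a local field from its Boolean algebra of definable sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a real or $p$-adic field $K$ is determined by the abstract Boolean algebra of semialgebraic subsets of $K^2$. For an o-minimal or $P$-minimal expansion of $K$ in a countable language, the corresponding algebra also determines which subsets of $K^2$ are definable.
\end{abstract}

\section{Introduction}

In \cite{KLOS} Koll\'ar, Lieblich, Olsson and Sawin show that a normal, geometrically irreducible projective variety of dimension at least two over an uncountable field of characteristic $0$ can be recovered from its Zariski topology. In \cite{CO} Castle and O'Gorman use Zilber's restricted trichotomy to obtain theorems of this kind over uncountable algebraically closed fields.

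In real and $p$-adic geometry the known results point the other way. Astier \cite{As} proves that, in an o-minimal expansion of a real closed field, the Boolean algebra of definable subsets of $[0,1]^n$ is back-and-forth equivalent to that of the semilinear ones. Darni\`ere \cite{Da} proves that, for $p$-adically closed $K$, the theory of the lattice of closed semialgebraic subsets of $K^n$ depends neither on $K$ nor on $p$. He deduces a classification of semialgebraic sets over \emph{countable} $p$-adically closed fields up to \emph{pre-algebraic homeomorphism}, that is, homeomorphism preserving semialgebraic sets in both directions.

This leaves open what happens over $\RR$ and $\QQ_p$ themselves. Is there a pre-algebraic homeomorphism between $\QQ_p^2$ and $\QQ_q^2$ when $p\neq q$? Can two o-minimal structures on the real field have different definable plane sets, but isomorphic algebras of such sets? To our knowledge neither question has been answered. We show that the first has a negative answer, and so does the second as soon as one of the two languages is countable.

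\begin{definition}
A \emph{local field} is $\RR$ or a finite extension of some $\QQ_p$. An expansion of a local field is \emph{tame} if it is o-minimal, in the real case, or $P$-minimal, in the $p$-adic case. For a definable set $X$, we write $\Def(X)$ for the Boolean algebra of subsets of $X$ that are definable with parameters.
\end{definition}

The pure fields are tame, and their definable sets are the semialgebraic sets.

\begin{introtheorem}\label{main}
Let $\CK$ and $\CL$ be tame expansions of local fields $K$ and $L$, where the language of $\CL$ is countable. Let $X$ be a $\CK$-definable set of dimension $n\ge 2$ and $Y$ an $\CL$-definable set. If $\Def(X)\cong\Def(Y)$, then $\dim Y=n$ and there is an isomorphism of topological fields $\sigma:K\to L$ such that a set $A\sub K^n$ is $\CK$-definable if and only if $\sigma(A)$ is $\CL$-definable.
\end{introtheorem}

For $X=K^n$ and $Y=L^n$ the converse is obvious. Thus the Stone space of $2$-types over the field, as a bare topological space, determines the field and its definable plane sets. The theorem applies in particular when the lattices of closed definable subsets of $X$ and $Y$ are isomorphic, because these lattices generate $\Def(X)$ and $\Def(Y)$.

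The main step is a version of the fundamental theorem of affine geometry in which the images of the lines are arbitrary definable curves.

\begin{introtheorem}\label{lines}
Let $K$ be a local field, $\CL$ a tame expansion of a local field $L$ in a countable language, and $n\geq2$. Let $D\sub K^n$ be open and non-empty, and let $\varphi:D\to L^n$ be an injective Borel map such that:
\begin{enumerate}
\item[(i)] the image of every non-meagre subset of $D$ is somewhere dense;
\item[(ii)] for every affine line $\ell$, the set $\varphi(\ell\cap D)$ lies in a definable set of dimension at most $1$.
\end{enumerate}
Then every non-empty open subset of $D$ contains a ball on which, outside a meagre set, $\varphi=\psi\circ\sigma$. Here $\sigma:K\to L$ is an isomorphism of topological fields, acting coordinatewise, and $\psi$ is definable in $\CL$.
\end{introtheorem}

\begin{introcor}\label{cor}
\leavevmode
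\begin{enumerate}
\item Let $X$ and $Y$ be semialgebraic sets over non-archimedean local fields $K$ and $L$, with $\dim X\ge2$. Then $\Def(X)\cong\Def(Y)$ if and only if $K\cong L$ and $\dim X=\dim Y$.
\item For $n\ge2$, the algebras of semialgebraic, of globally subanalytic and of $\RR_{\exp}$-definable subsets of $\RR^n$ are pairwise non-isomorphic.
\item Let $\CK,\CL$ be as in Theorem \ref{main}, $n\ge2$ and $m\geq 1$. If the groups of definable homeomorphisms of $K^n$ and of $L^m$ are abstractly isomorphic, then $m=n$ and $K\cong L$. If moreover $K=\RR$, the two structures define the same subsets of $\RR^n$.
\end{enumerate}
\end{introcor}

We outline the proof of Theorem \ref{lines} for $n=2$. By Baire category, the images of the lines $y=a+bx$ locally belong to one definable family $v=F(u;s)$. The parameter $s=t(a,b)$ is only a Borel function, and it cannot be differentiated, since $K$ and $L$ are so far unrelated. However, if two nearby lines meet above $x$, then their images meet. So the difference of their parameters is annihilated, to first order, by a linear form $W_x$ obtained by differentiating $F$. We rescale $t$ and pass to a limit in which this relation is exact. From the limit we extract additive maps $A_0,A_1$ on $K$, not both zero, with
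\[
W_xA_1(c)=W_xA_0(cx).
\]
This identity expresses multiplication in $K$ through linear algebra over $L$. It produces $\sigma$, and it shows that $\varphi$ is definable along almost every line.

Recovering a field from the first order behaviour of a family of curves is a standard method in proofs of Zilber's trichotomy; see \cite{MP} and, for valued fields, \cite{HOP}. We need no instance of the trichotomy itself. Three further ingredients are classical. The scales in Lemma \ref{L:S} are chosen in the manner of P\'olya peaks. The elimination by finite differences in Lemma \ref{L:A} is the one used for the Darmois--Skitovich theorem, see \cite{KLR}. Lemma \ref{L:sep} is modelled on the algebraic Hartogs theorem of Palais \cite{Pa}.

\subsection{Structure of the paper}
Section \ref{S:back} collects the facts on dimension and category that we use, and shows that an isomorphism of Boolean algebras yields a map as in Theorem \ref{lines}. In Section \ref{S:fam} the images of lines are arranged in a family without redundant parameters. Section \ref{S:var} contains the rescaling argument. Section \ref{S:sep} passes from lines to open sets and proves Theorem \ref{lines}. Theorem \ref{main} and the corollary are deduced in Section \ref{S:concl}.

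\section{Background and preliminaries}\label{S:back}

Let $K$ be a local field and $k$ the closure of $\QQ$ in $K$. We put $\deg K=[K:k]$. We use the absolute value on $K$ extending the standard one on $k$, and the maximum norm on $K^m$. Balls are open unless we call them compact. Definable functions are made total by giving them the value $0$ off their domains.

\subsection{Preliminaries on tame fields}
The dimension of a non-empty definable set is the largest $d$ such that some coordinate projection of the set to $K^d$ has interior. For the following we refer to \cite{vdD} in the o-minimal case. In the $P$-minimal case see \cite{HM,CDL}, and \cite{KL,Jo} for differentiability.

\begin{fact}\label{F:tame}
In a tame expansion of $K$:
\begin{enumerate}
\item Dimension is invariant under definable bijections, and $\dim(X\cup Y)=\max(\dim X,\dim Y)$. A non-empty definable set $X$ has dimension $0$ if and only if it is finite, and it satisfies $\dim(\overline X\setminus X)<\dim X$.
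\item The operator $\acl$ has the exchange property, and the dimension it induces is $\dim$.
\item A definable function on $K^m$ is continuous outside a nowhere dense set. If $m=1$, it is differentiable outside a finite set.
\end{enumerate}
\end{fact}

By (1), a definable set with empty interior is nowhere dense, and every definable set is a Boolean combination of closed definable sets. So definable sets and functions are Borel. Applying (1) to $X\setminus A$, we also get:
\begin{equation}\label{interior}
\text{if $\emptyset\ne A\sub X$ are definable and $\dim A=\dim X$, then $A$ has interior in $X$.}
\end{equation}

Suppose now that the language is countable. A \emph{base} is a countable set $C\sub K$ containing a dense subfield. Points of a finite set can be separated by $C$-definable balls, so $\acl(Ca)=\dcl(Ca)$ for every tuple $a$. This set is countable. A tuple $a\in K^m$ is \emph{generic over $C$} if $\dim(a/C)=m$, or equivalently if it lies in no nowhere dense $C$-definable set. Such tuples form a comeagre set, and a $C$-definable set containing one of them is a neighbourhood of it.

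It follows that a definable set $X$ of dimension $n$ has a definable subset in definable bijection with a ball of $K^n$. Indeed, choose $a\in X$ with a generic coordinate projection $a'\in K^n$. Then $a=g(a')$ for a $C$-definable $g$, and near $a'$ the map $g$ is a section of the projection with values in $X$. This holds in any language, since we may pass to a countable reduct.

A map $f$ is \emph{strictly differentiable} at $y$ if $f(y')-f(y'')=Df(y)(y'-y'')+o(|y'-y''|)$ as $y',y''\to y$. Where this holds throughout an open set, $f$ is locally Lipschitz and $Df$ is continuous.

\begin{lemma}\label{L:rank}
Assume the language is countable. Let $C$ be a base, $f:K^d\to K^m$ a $C$-definable map, and $s\in K^d$ generic over $C$. Then $f$ is strictly differentiable at all points near $s$, and $\dim(f(s)/C)=\rank Df(s)$.
\end{lemma}
\begin{proof}
By Fact \ref{F:tame}(3), there is a dense open set $O$ on which the partial derivatives exist and, like $f$, are continuous. Fix $\varepsilon>0$. Let $O_j$ be the set of $y\in O$ such that
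\[
|f(y+he_i)-f(y)-h\,\partial_if(y)|\le\varepsilon|h|
\]
for all $i$ and all $|h|<1/j$ with $y+he_i\in O$. The sets $O_j$ are closed in $O$ and cover it, so their interiors have dense union. At a point belonging to this union for every rational $\varepsilon$, the map $f$ is strictly differentiable, as one sees by changing one coordinate at a time. The set of points of strict differentiability is thus comeagre. It is $C$-definable, so it is a neighbourhood of $s$.

Let $y=f_1(s)$ be a maximal subtuple of $f(s)$ independent over $C$, and let $r$ be its length. There is a $C$-definable $g$ with $f=g\circ f_1$ at $s$, and hence near $s$. As $g$ is differentiable at $y$, we get $\rank Df(s)\le r$. Now complete $y$, by coordinates $s'$ of $s$, to a generic $d$-tuple. Then $s=h(y,s')$ for a $C$-definable $h$, and the identity $f_1(h(y,s'))=y$ persists near $(y,s')$. By the chain rule, $\rank Df_1(s)=r$.
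\end{proof}

\subsection{Baire category}
\textbf{The phrase ``almost all'' always means ``all, outside a meagre set''.} We use the following freely; see \cite[\S8]{Ke}. A non-meagre Borel set contains almost all points of some ball. A Borel map is continuous when restricted to a suitable dense $G_\delta$. By the Kuratowski--Ulam theorem, a Borel subset of a product is comeagre if and only if almost all of its sections are.

Let $\CL$ be a tame expansion of $L$ in a countable language, and $C\sub L$ a base. There are only countably many $C$-definable functions. So if $f,g$ are Borel maps into powers of $L$, and $f(y)\in\dcl(Cg(y))$ for a non-meagre set of $y$, then there is a single $C$-definable $F$ with $f=F\circ g$ at almost all points of some ball. We also need this with varying parameters.

\begin{lemma}\label{L:unif}
Let $P,Q$ be open subsets of powers of $K$, and $f,g$ Borel maps from $P\times Q$ to powers of $L$. Suppose that for each $y$ in a non-meagre subset of $Q$ there is a finite tuple $\tau$ from $L$ such that $f(x,y)\in\dcl(C\tau g(x,y))$ for a non-meagre set of $x$. Then there are balls $P'\sub P$ and $Q'\sub Q$, a definable map $F$ and a Borel map $t:Q'\to L^d$ such that $f(x,y)=F(g(x,y);t(y))$ for almost all $(x,y)\in P'\times Q'$.
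\end{lemma}
\begin{proof}
For each such $y$ there are a $C$-definable $F$ and a ball $P'$, from a fixed countable basis, with
\[
f(x,y)=F(g(x,y);\tau)\quad\text{for almost all }x\in P'.
\]
One pair $(F,P')$ serves for a non-meagre set of $y$. For this pair, the set of $(y,\tau)$ with the displayed property is Borel \cite[16.1]{Ke}. Its projection is analytic, so it has the Baire property \cite[21.6]{Ke} and contains almost all points of a ball $Q'$. The Jankov--von Neumann theorem \cite[18.1]{Ke} gives a Baire measurable selection $y\mapsto t(y)$. It becomes Borel after a change on a meagre set. Now apply the Kuratowski--Ulam theorem.
\end{proof}

\subsection{A first reduction}

\begin{lemma}\label{L:red}
Under the hypotheses of Theorem \ref{main}, we have $\dim Y=n$, and there are a ball $D\sub K^n$ and an injective map $\varphi:D\to L^n$ such that:
\begin{enumerate}
\item a set $A\sub D$ is $\CK$-definable if and only if $\varphi(A)$ is $\CL$-definable;
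\item $\varphi$ is continuous at every point of a set $G\sub D$, and $D\setminus G$ is a countable union of nowhere dense $\CK$-definable sets;
\item $\varphi$ satisfies the hypotheses of Theorem \ref{lines}.
\end{enumerate}
\end{lemma}
\begin{proof}
The atoms of $\Def(X)$ are the singletons, so the isomorphism is induced by a bijection $\varphi:X\to Y$.

For $m\ge0$, a definable set $A$ has dimension greater than $m$ if and only if it contains uncountably many pairwise disjoint definable sets of dimension at least $m$. For one direction, take fibres of a coordinate function. For the other, use \eqref{interior} and second countability. By induction on $m$, the map $\varphi$ preserves the dimension of definable sets. In particular $\dim Y=n$.

Choose a definable subset of $X$ in definable bijection with a ball of $K^n$. Inside its image, choose a definable set in definable bijection with a ball of $L^n$. The preimage of the latter has dimension $n$. So, after composing with these bijections and restricting to a ball $D$, we obtain a map $\varphi:D\to L^n$ that satisfies (1) and preserves dimension.

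Preimages of balls are definable, so $\varphi$ is Borel. Obtain $G$ by removing from $D$ the boundaries of the sets $\varphi^{-1}(B)$, where $B$ runs through a countable basis of balls of $L^n$. This gives (2).

Hypothesis (ii) holds because $\varphi$ preserves dimension. For (i), let $E\sub D$ be non-meagre, hence dense in some ball $O\sub D$. By (2), the closure of $\varphi(E)$ contains $\varphi(O\cap G)$. This is the $n$-dimensional definable set $\varphi(O)$ with countably many definable sets of smaller dimension removed. It is therefore somewhere dense.
\end{proof}

\subsection{The setting}
\textbf{In Sections \ref{S:fam}--\ref{S:sep} we fix $K,\CL,n,D$ and $\varphi$ as in Theorem \ref{lines}, and all model theoretic notions refer to $\CL$.} The hypotheses pass to open subsets of $D$, so it is enough to find one ball as in the conclusion. We fix a base $C\sub L$, and enlarge it by finitely many elements when needed.

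Let $\Lambda=K^{n-1}\times K^{n-1}$. For $z=(a,b)\in\Lambda$ and $x\in K$ put
\[
p(x,z)=(x,a+bx)\in K^n .
\]
Thus $z$ represents a line, and we call $(x,z)$ a \emph{flag}. The map $p$ is continuous and open, so preimages of meagre sets under $p$ are meagre.

\section{Families of curves}\label{S:fam}

We write $\varphi(p(x,z))=(u(x,z),v(x,z))\in L\times L^{n-1}$. In this section we prove:

\begin{prop}\label{P:family}
After permuting the coordinates of $L^n$, there are balls $I\sub K$ and $Z\sub\Lambda$ with $p(I\times Z)\sub D$, compact balls $J\sub L$ and $\Omega\sub L^d$ for some $d$, a Borel map $t:Z\to\Omega$, and a $C$-definable map $F:L\times L^d\to L^{n-1}$, such that:
\begin{enumerate}
\item for almost all $(x,z)\in I\times Z$ we have $u(x,z)\in J$ and
\begin{equation}\label{rep}
v(x,z)=F(u(x,z);t(z));
\end{equation}
\item $F$ is strictly differentiable on a neighbourhood of $J\times\Omega$;
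\item for every $s\in\Omega$ and every non-zero $\xi\in L^d$, only finitely many $u\in J$ satisfy $D_sF(u;s)\xi=0$.
\end{enumerate}
\end{prop}

Here $D_sF(u;s):L^d\to L^{n-1}$ is the derivative with respect to the parameters.

\begin{proof}
Start with any balls $I,Z$ such that $p(I\times Z)\sub D$. By (ii), for each $z\in Z$ there is a finite tuple $\tau$ with $\dim(\varphi(p(x,z))/C\tau)\le1$ for all $x\in I$. So each of these points is definable over $C\tau$ and one of its own coordinates. For a non-meagre set of $z$, one and the same coordinate serves for a non-meagre set of $x$. Make it the first coordinate.

By Lemma \ref{L:unif}, after shrinking $I$ and $Z$, there are a definable $F$ and a Borel map $t:Z\to L^d$ satisfying \eqref{rep} almost everywhere. Among all such choices of $I,Z,d,F,t$, take one with $d$ as small as possible. Enlarge $C$ so that $F$ is $C$-definable.

\begin{claim}
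For almost all flags, $(u(x,z),t(z))$ is generic over $C$.
\end{claim}
\begin{claimproof}
Suppose $t(z)$ is non-generic for a non-meagre set of $z$. Then, at almost all points of a smaller ball, one coordinate of $t$ is a fixed definable function of the others. This contradicts the minimality of $d$.

Now fix $z$. Since $\varphi$ is injective, $x\mapsto u(x,z)$ is injective on the set where \eqref{rep} holds. So $u(x,z)\in\dcl(Ct(z))$ for only countably many $x$ in that set. The claim follows by the Kuratowski--Ulam theorem.
\end{claimproof}

Call $(u_0,s_0)$ \emph{regular} if $F$ is strictly differentiable near it and no $\xi\neq0$ satisfies $D_sF(u;s_0)\xi=0$ for all $u$ near $u_0$. The set of regular points is $C$-definable.

\begin{claim}
For almost all flags, $(u(x,z),t(z))$ is regular.
\end{claim}
\begin{claimproof}
Let $(u_0,s_0)$ be generic over $C$ and not regular. By Lemma \ref{L:rank}, $F$ is strictly differentiable near it. So, for a small ball $J'\ni u_0$, the rows of the matrices $D_sF(u;s_0)$ with $u\in J'$ span a space of dimension $r<d$. By continuity, this space has a basis consisting of rows $D_sF_{i_j}(u_j;s_0)$ with $u_j\in J'\cap C$. Define the $C$-definable map
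\[
\pi(s)=\bigl(F_{i_1}(u_1;s),\dots,F_{i_r}(u_r;s)\bigr).
\]
The tuple $s_0$ is generic over $Cu_0$, so Lemma \ref{L:rank} gives
\[
\dim\bigl(\pi(s_0),F(u_0;s_0)/Cu_0\bigr)=r=\dim\bigl(\pi(s_0)/Cu_0\bigr).
\]
Hence $F(u_0;s_0)\in\dcl(Cu_0\pi(s_0))$.

There are only countably many possible maps $\pi$. If the claim failed, we would therefore have $v=F'(u;\pi(t(z)))$, with fixed definable $F'$ and $\pi$, at almost all flags of a smaller product of balls. As $r<d$, this contradicts minimality.
\end{claimproof}

A generic regular point is interior to the set of regular points. That interior is covered by countably many products $J\times\Omega$ of compact balls contained in it. One of them contains $(u(x,z),t(z))$ for a non-meagre set of flags, and hence for almost all flags once $I$ and $Z$ are shrunk. After changing $t$ on a meagre set we have (1) and (2). The set in (3) is definable and has no interior, so it is finite.
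\end{proof}

\textbf{We fix these data until the end of Section \ref{S:var}.} Choose dense $G_\delta$ sets $D_1\sub D$ and $Z_1\sub Z$ such that $\varphi|_{D_1}$ and $t|_{Z_1}$ are continuous. Choose a dense $G_\delta$ set $\CG\sub I\times Z$ of flags that satisfy Proposition \ref{P:family}(1) and have $p(x,z)\in D_1$ and $z\in Z_1$.

Over a totally disconnected field, a non-constant map can be flat to infinite order everywhere. The next lemma shows that $t$ is not. Put $\kappa=2n\deg K$.

\begin{lemma}\label{L:flat}
For almost all $z\in Z_1$, the ratio $|t(z')-t(z)|/|z'-z|^\kappa$ is unbounded as $z'$ ranges over $Z_1\setminus\{z\}$.
\end{lemma}
\begin{proof}
Otherwise, for some $M$, the set $E$ of $z\in Z_1$ for which the ratio never exceeds $M$ is non-meagre. It is closed in $Z_1$. Let $T\sub\Omega$ be the closure of $t(E)$.

The set $E$ is covered by $O(\delta^{-2(n-1)\deg K})$ balls of radius $\delta$. So $T$ is covered by that many compact balls of radius $O(\delta^\kappa)$. The map $F$ is Lipschitz on $J\times\Omega$, and a ball of small radius $\varepsilon$ in $L$ has Haar measure $O(\varepsilon)$. Letting $\delta\to0$, we see that $F_1(u;T)\sub L$ has measure zero for every $u\in J$. Hence the compact set
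\[
N=\{(u,F(u;s)):u\in J,\ s\in T\}
\]
is nowhere dense in $L^n$. But $N$ contains the image under $\varphi$ of the non-meagre set $p(\CG\cap(I\times E))$. This contradicts (i).
\end{proof}

\section{First order variations and an embedding of fields}\label{S:var}

The goal of this section is to show that $\varphi$ is definable along almost every line in $Z$.

\begin{prop}\label{P:line}
For almost all $z\in Z$ there are a continuous field embedding $\sigma:K\to L$ and a finite tuple $\tau$ from $L$ such that $\varphi(p(x,z))\in\dcl(C\tau\sigma(x))$ for almost all $x\in I$.
\end{prop}

Fix $z_0\in Z_1$ such that the conclusion of Lemma \ref{L:flat} holds at $z_0$, and $(x,z_0)\in\CG$ for almost all $x\in I$. Almost every point of $Z$ has these properties. Let $I_0$ be the set of $x\in I$ such that $(x,z_0)\in\CG$ and $(x,z)\in\CG$ for almost all $z\in Z$. It is comeagre in $I$. For $x\in I_0$ put
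\[
s_0=t(z_0),\qquad u_x=u(x,z_0),\qquad W_x=D_sF(u_x;s_0).
\]
The map $x\mapsto u_x$ is continuous and injective on $I_0$. So Proposition \ref{P:family}(3) gives:
\begin{equation}\label{nd}
\text{for $\xi\neq0$, only finitely many $x\in I_0$ satisfy $W_x\xi=0$.}
\end{equation}

\subsection{Rescaling}
We first replace $t$ by a function that behaves well at all lines near $z_0$, and not only at almost all of them. Let $\CU$ be an ultrafilter on $\Lambda$ containing all comeagre sets and all neighbourhoods of $0$. Since $\Omega$ is compact, we may define
\[
\bar t(z)=\lim_{h\to\CU}t(z+h)\qquad(z\in Z).
\]
For $\CU$-most $h$ we have $z+h\in Z_1$. Hence $\bar t=t$ on $Z_1$, and $\bar t$ is continuous at $z_0$.

\begin{lemma}\label{L:first}
Let $x\in I_0$ and $\varepsilon>0$. If $z,z'$ are close enough to $z_0$ and $p(x,z)=p(x,z')$, then
\[
|W_x(\bar t(z)-\bar t(z'))|\le\varepsilon\,|\bar t(z)-\bar t(z')|.
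\]
\end{lemma}
\begin{proof}
For $\CU$-most $h$, both $(x,z+h)$ and $(x,z'+h)$ lie in $\CG$. The map $p(x,\cdot)$ is affine, so these two flags have the same point $q\in D_1$. If $u$ is the first coordinate of $\varphi(q)$, then \eqref{rep} gives
\[
F(u;t(z+h))=F(u;t(z'+h)).
\]
When $z,z'$ are close to $z_0$ and $h$ is small, $u$ is close to $u_x$ and both parameters are close to $s_0$. Strict differentiability of $F$ at $(u_x,s_0)$ then gives the inequality for $t(z+h)$ and $t(z'+h)$. Take the limit along $\CU$.
\end{proof}

Let $V$ be the $K$-vector space of bounded sequences in $K^{n-1}$, with the supremum norm. We identify $V\times V$ with the space of bounded sequences in $\Lambda$.

\begin{lemma}\label{L:S}
There is a non-constant map $S:V\times V\to L^d$, bounded on bounded sets, such that for every $x\in I_0$ the value $W_xS(\alpha,\beta)$ depends only on $\alpha+x\beta$.
\end{lemma}
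\begin{proof}
Let $\omega(\delta)=\sup\{|\bar t(z)-s_0|:z\in Z,\ |z-z_0|\le\delta\}$. This function is bounded, and $\omega(\delta)/\delta^\kappa$ is unbounded by the choice of $z_0$. For each $j\geq1$ choose $\delta_j\ge1/j$ with
\[
\frac{\omega(\delta_j)}{\delta_j^\kappa}\ \ge\ \frac12\sup_{\delta\ge1/j}\frac{\omega(\delta)}{\delta^\kappa}.
\]
The right-hand side tends to infinity, so $\delta_j\to0$, and $\omega(\delta_j)>0$ for large $j$. We discard the other indices. The choice also gives
\[
\omega(R\delta_j)\le2R^\kappa\omega(\delta_j)\qquad\text{for all }R\ge1 .
\]
Choose $z_j\in Z$ with $|z_j-z_0|\le\delta_j$ and $|\bar t(z_j)-s_0|\ge\omega(\delta_j)/2$. Choose $\lambda_j\in K$ and $\rho_j\in L$ with $|\lambda_j|=|z_j-z_0|$ and $|\rho_j|=|\bar t(z_j)-s_0|$. Both are non-zero.

Let $\zeta=(\zeta_j)\in V\times V$ have norm at most $R$, where $R\ge1$. For large $j$ we have $z_0+\lambda_j\zeta_j\in Z$ and
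\[
|\bar t(z_0+\lambda_j\zeta_j)-s_0|\le\omega(R\delta_j)\le4R^\kappa|\rho_j|.
\]
Since $L$ is locally compact, we can define
\[
S(\zeta)=\lim_j\frac{\bar t(z_0+\lambda_j\zeta_j)-s_0}{\rho_j},
\]
where the limit is along a fixed non-principal ultrafilter on the indices. Then $|S(\zeta)|\le4R^\kappa$ and $S(0)=0$. For $\zeta_j=(z_j-z_0)/\lambda_j$ we have $|S(\zeta)|=1$, so $S$ is not constant.

Finally, suppose that $\zeta=(\alpha,\beta)$ and $\zeta'=(\alpha',\beta')$ satisfy $\alpha+x\beta=\alpha'+x\beta'$. Then $p(x,z_0+\lambda_j\zeta_j)=p(x,z_0+\lambda_j\zeta_j')$ for all $j$. By Lemma \ref{L:first} and the bound above, $W_xS(\zeta)=W_xS(\zeta')$.
\end{proof}

\subsection{Additive maps}

\begin{lemma}\label{L:A}
There are additive maps $A_0,A_1:K\to L^d$, bounded on bounded sets and not both zero, such that
\begin{equation}\label{key}
W_xA_1(c)=W_xA_0(cx)\qquad\text{for all }c\in K,\ x\in I_0 .
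\end{equation}
\end{lemma}
\begin{proof}
Write $W_xS(\alpha,\beta)=g_x(\alpha+x\beta)$, and let $\Delta_\eta f=f(\cdot+\eta)-f$. By \eqref{nd}, for any infinite set of $x\in I_0$ the maps $W_x$ have trivial common kernel. So there are disjoint finite sets $I_1,I_2\sub I_0$, each having this property. For $i=1,2$, the map $S$ is then a sum of linear images of the maps $W_xS$ with $x\in I_i$.

For $x'\in I_2$ and $e\in V$, the operator $\Delta_{(-x'e,e)}$ annihilates $W_{x'}S$. Hence, for any vectors $e_{x'}\in V$, the product $\prod_{x'\in I_2}\Delta_{(-x'e_{x'},e_{x'})}$ annihilates $S$. Applying $W_x$ with $x\in I_1$, we get
\[
\Bigl(\prod_{x'\in I_2}\Delta_{(x-x')e_{x'}}\Bigr)g_x=0 .
\]
As $x\neq x'$, the increments here are arbitrary. So all differences of order $|I_2|$ of $g_x$ vanish, for each $x\in I_1$. The same is therefore true of $S$.

Let $m$ be the largest order of a difference of $S$ that is not identically zero. Then $m\ge1$, because $S$ is not constant. Some difference $T$ of order $m-1$ is non-constant, and all second differences of $T$ vanish. Thus $A=T-T(0)$ is additive, non-zero and bounded on bounded sets. Difference operators commute with translations, so $W_xT$ is invariant under translation by $(-xe,e)$. That is,
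\[
W_xA(-xe,e)=0\qquad(x\in I_0,\ e\in V).
\]
Choose $e\in V$ with $A(e,0)\neq0$ or $A(0,e)\neq0$. Put $A_0(c)=A(ce,0)$ and $A_1(c)=A(0,ce)$. The last display, applied to $ce$, is \eqref{key}.
\end{proof}

\subsection{The embedding}

\begin{proof}[Proof of Proposition \ref{P:line}]
The maps $A_0,A_1$ are $\QQ$-linear. If $K$ and $L$ induced different absolute values on $\QQ$, there would be a rational number $r$ with $|r|_K\le1<|r|_L$. The sequence $A_i(r^jc)=r^jA_i(c)$ is then bounded for every $c$, which forces $A_0=A_1=0$. So $\QQ$ has the same closure $k$ in both fields.

Fix a rational number $r$ with $0<|r|<1$. If $B$ is the unit ball of $K$, the sets $A_i(r^jB)=r^jA_i(B)$ shrink to $0$. Hence $A_i$ is continuous, and so it is $k$-linear.

Let $L'$ be a finite extension of $L$ in which $K$ has $[K:k]$ distinct $k$-embeddings. These form an $L'$-basis of $\operatorname{Hom}_k(K,L')$. So we can write
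\[
A_i(c)=\sum_\sigma\sigma(c)\,\xi_{i,\sigma},\qquad\xi_{i,\sigma}\in(L')^d .
\]
Comparing the coefficients of $\sigma(c)$ in \eqref{key} gives
\[
W_x\xi_{1,\sigma}=\sigma(x)\,W_x\xi_{0,\sigma}\qquad(x\in I_0).
\]
Statement \eqref{nd} remains true for vectors over $L'$, by expansion in a basis. Choose $\sigma$ such that $\xi_{0,\sigma}$ and $\xi_{1,\sigma}$ are not both zero. Then $\xi_{0,\sigma}\neq0$, since otherwise $W_x\xi_{1,\sigma}=0$ for all $x\in I_0$. So $W_x\xi_{0,\sigma}\ne0$ for all but finitely many $x$.

Identify $L'$ with a power of $L$, using a basis that starts with $1$. Let $R(u)\in L'$ be the ratio of a coordinate of $D_sF(u;s_0)\xi_{1,\sigma}$ to the same coordinate of $D_sF(u;s_0)\xi_{0,\sigma}$. We use the first coordinate for which the denominator is non-zero. The map $R$ is definable over $C\tau$, for a finite tuple $\tau$ which we take to include $s_0$. After removing countably many points from $I_0$, we have for all $x\in I_0$
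\begin{equation}\label{R}
\sigma(x)=R(u_x),\qquad \dim(u_x/C\tau)=\dim(\sigma(x)/C\tau)=1 .
\end{equation}

\begin{claim}
$\sigma(K)\sub L$.
\end{claim}
\begin{claimproof}
Fix $x_1\in I_0$. By \eqref{R} and Lemma \ref{L:rank}, the map $R$ is differentiable at $u_{x_1}$, with derivative $w\in L'\setminus\{0\}$. As $x\to x_1$ in $I_0$ we have $u_x\to u_{x_1}$, and
\[
\sigma(x-x_1)=(u_x-u_{x_1})w+o(|u_x-u_{x_1}|).
\]
In particular $|u_x-u_{x_1}|=O(|x-x_1|)$. So the distance from $\sigma(x-x_1)$ to the line $Lw$ is $o(|x-x_1|)$.

Let $c\in K$. Since $I_0$ is dense in $I$, we can let $x$ run through a sequence in $I_0$ whose $j$-th term is $x_1+r^jc+o(|r|^j)$. Dividing by $r^j$ shows that $\sigma(c)\in Lw$. Taking $c=1$ gives $Lw=L$.
\end{claimproof}

By \eqref{R} and exchange, $u_x\in\dcl(C\tau\sigma(x))$ for all $x\in I_0$. The same then holds for $\varphi(p(x,z_0))=(u_x,F(u_x;s_0))$.
\end{proof}

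\section{Separately definable maps}\label{S:sep}

We now pass from lines to open sets. Fix a continuous embedding $\sigma:K\to L$. Let $f$ be a Borel map from a ball $P\sub K^n$ to a power of $L$, and let $\Sigma\sub\{1,\dots,n\}$. We say that $f$ is \emph{definable in the variables $\Sigma$} if there are a definable map $F$ and a Borel map $t$ such that
\[
f(y)=F\bigl(\sigma(y_\Sigma);\,t(y_{\Sigma^c})\bigr)\qquad\text{for almost all }y\in P .
\]
This property passes to smaller balls.

\begin{lemma}\label{L:sep}
Let $i\notin\Sigma$. If $f$ is definable in the variables $\Sigma$ and also in the variable $i$, then on some smaller ball it is definable in the variables $\Sigma\cup\{i\}$.
\end{lemma}
\begin{proof}
Write $y=(x,y',y'')$, where $x=y_i$ and $y'=y_\Sigma$. At almost all points we have
\[
f(x,y',y'')=F\bigl(\sigma(x);t(y',y'')\bigr)=F'\bigl(\sigma(y');t'(x,y'')\bigr).
\]
We may assume that $F$ and $F'$ are $C$-definable. Let $d$ be the length of the tuple $t$. For almost all $(x_0,\dots,x_d,y',y'')$, both identities hold at each of the points $(x_l,y',y'')$. Put $f_l=f(x_l,y',y'')$ and $C'=C\sigma(x_0)\cdots\sigma(x_d)$.

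The first identity gives $\dim(f_0,\dots,f_d/C')\le d$. So $f_j\in\dcl(C'f_0\cdots f_{j-1})$ for some $j\le d$. By the second identity,
\[
f_j\in\dcl\bigl(C',\,\sigma(y'),\,t'(x_0,y''),\dots,t'(x_{j-1},y'')\bigr).
\]
One index $j$ works on a non-meagre Borel set. By the Kuratowski--Ulam theorem, we can fix the $x_l$ with $l\neq j$ so that the last display holds for a non-meagre set of $(x_j,y',y'')$. Let $t''(y'')$ list the elements $\sigma(x_l)$ for $l\ne j$ and the tuples $t'(x_l,y'')$ for $l<j$. Then, at almost all points of some ball, $f(x_j,y',y'')$ is a fixed definable function of $\sigma(x_j)$, $\sigma(y')$ and $t''(y'')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lines}]
There are only finitely many continuous embeddings $K\to L$. So in Proposition \ref{P:line} one of them, $\sigma$, serves for a non-meagre set of $z$. By Lemma \ref{L:unif}, there are a definable map $H$ and a Borel map $\theta$ such that
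\begin{equation}\label{H}
\varphi(x,a+bx)=H(\sigma(x);\theta(a,b))
\end{equation}
for almost all $(x,a,b)$ in a non-empty open set $O$.

Fix $(x_*,a_*,b_*)\in O$ and put $p_*=(x_*,a_*+b_*x_*)$. For $b$ close to $b_*$, the linear automorphism $(x,a)\mapsto(x,a+bx)$ carries the section of $O$ at $b$ onto a neighbourhood of $p_*$. For almost all $b$, the identity \eqref{H} holds at almost all points of this section. Choose $b_1,\dots,b_n$ with both properties, such that the vectors $(1,b_i)$ form a basis of $K^n$.

Let $y_1,\dots,y_n$ be the coordinates in this basis. The point with coordinates $y$ equals $(x,a+b_ix)$, where
\[
x=y_i+\sum_{j\neq i}y_j,\qquad a=\sum_{j\neq i}y_j(b_j-b_i).
\]
So, by \eqref{H}, near $p_*$ the map $\varphi$ is definable in each single variable $y_i$. Apply Lemma \ref{L:sep} $n-1$ times and undo the linear change of coordinates. We obtain a ball $B\sub D$ and a definable map $\psi$, with $\varphi=\psi\circ\sigma$ at almost all points of $B$.

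It remains to see that $\sigma$ is onto. We may assume that $\psi$ is $C$-definable. For almost all $q\in B$ the tuple $\sigma(q)$ is generic over $C$, since each coordinate has only to avoid a countable set determined by the previous ones. Fix such a $q$. By Lemma \ref{L:rank}, $\psi$ is Lipschitz near $\sigma(q)$. If $\sigma(K)\ne L$, then $\sigma(K)^n$ is a proper $k$-subspace of $L^n$, so it has measure zero. For a small compact ball $B'$ around $q$, the set $\psi(\sigma(B'))$ is then compact and of measure zero, hence nowhere dense. It contains $\varphi(q')$ for almost all $q'\in B'$, contradicting (i).
\end{proof}

\section{Conclusion}\label{S:concl}

Theorem \ref{lines} describes $\varphi$ only outside a meagre set, and a definable set of small dimension may lie entirely inside that set. We get around this by using several translates. We recall the statement to be proved.

\begin{thm*}
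Let $\CK$ and $\CL$ be tame expansions of local fields $K$ and $L$, where the language of $\CL$ is countable. Let $X$ be a $\CK$-definable set of dimension $n\ge 2$ and $Y$ an $\CL$-definable set. If $\Def(X)\cong\Def(Y)$, then $\dim Y=n$ and there is an isomorphism of topological fields $\sigma:K\to L$ such that a set $A\sub K^n$ is $\CK$-definable if and only if $\sigma(A)$ is $\CL$-definable.
\end{thm*}

\begin{proof}
Lemma \ref{L:red} gives $\dim Y=n$, and provides $D$, $\varphi$ and $G$. Theorem \ref{lines} gives a ball $B\sub D$, an isomorphism $\sigma$ and an $\CL$-definable map $\psi$. We identify $K$ with $L$ through $\sigma$, so that $\varphi=\psi$ at almost all points of $B$.

Take $q\in B$ generic, in $\CL$, over a base $C$ over which $\psi$ is defined. Then $\psi(q)$ is generic over $C$. Otherwise $\psi$ would map a neighbourhood of $q$ into a nowhere dense set, contradicting (i). By Lemma \ref{L:rank}, $\psi$ is strictly differentiable at $q$ with invertible derivative. After shrinking $B$, we may therefore assume that $\psi$ is continuous and injective on $B$. Since $\varphi$ is continuous at the points of $G$, we get
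\[
\varphi=\psi\quad\text{at every point of }B\cap G .
\]

Choose a reduct $\CK_0$ of $\CK$, in a countable language containing that of fields, and a base $C_0$, such that the nowhere dense sets making up $D\setminus G$ are $C_0$-definable in $\CK_0$. Every point of $D$ that is generic over $C_0$ in $\CK_0$ then lies in $G$. Choose a ball $B'\sub B$ and vectors $h_1,\dots,h_{2n+1}\in K^n$ with $B'+h_j\sub B$, such that the tuple $(h_1,\dots,h_{2n+1})$ is generic over $C_0$ in $\CK_0$.

Let $y\in B'$. In $\CK_0$ we have
\[
\dim(h_1,\dots,h_{2n+1}/C_0y)\ge n(2n+1)-n .
\]
So at most $n$ of the $h_j$ fail to be generic over $C_0y$. For each of the others, $y+h_j$ is generic over $C_0$ and lies in $G$. Thus, for every $A\sub B'$, the following equivalences hold for at least $n+1$ values of $j$:
\[
y\in A\iff\psi(y+h_j)\in\varphi(A+h_j)\iff y+h_j\in\varphi^{-1}\bigl(\psi(A+h_j)\bigr).
\]
Consequently $y\in A$ if and only if the second condition holds for a majority of the $2n+1$ indices. The same is true of the third condition.

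If $A$ is $\CK$-definable, the second condition is $\CL$-definable in $y$, by Lemma \ref{L:red}(1). If $A$ is $\CL$-definable, the third condition is $\CK$-definable in $y$. So $\CK$ and $\CL$ define the same subsets of $B'$.

Finally, $K^n$ is a finite union of semialgebraic sets, each admitting a semialgebraic injection into $B'$: invert the coordinates of absolute value greater than $1$, then rescale and translate. Hence the two structures define the same subsets of $K^n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
In (1), necessity is Theorem \ref{main}. Sufficiency follows from the theorem of Cluckers \cite{Cl} that two infinite semialgebraic sets of the same dimension over a $p$-adic field are in semialgebraic bijection.

In (2), the three structures are o-minimal and define different subsets of $\RR^2$, and two of them have finite languages. So Theorem \ref{main} applies to each pair.

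For (3) we use Rubin's theorem \cite{Ru}. It states that every isomorphism between locally dense groups of homeomorphisms of locally compact Hausdorff spaces without isolated points is conjugation by a homeomorphism. Here a group is \emph{locally dense} if, for every point $y$ and every neighbourhood $U$ of $y$, the orbit of $y$ under the elements supported in $U$ is somewhere dense. Already the semialgebraic homeomorphisms have this property. So there is a homeomorphism $\varphi:K^n\to L^m$ conjugating one group onto the other. Both $\varphi$ and $\varphi^{-1}$ send fixed point sets of definable homeomorphisms to definable sets.

Every affine subspace of $K^n$ is such a fixed point set. Any line $\ell$ belongs to a chain $V_0\subset V_1=\ell\subset\dots\subset V_n=K^n$ of affine subspaces, each nowhere dense in the next. By \eqref{interior}, the definable sets $\varphi(V_i)$ have strictly increasing dimensions. Hence $m\ge n$. By symmetry $m=n$, and then $\dim\varphi(\ell)=1$. Theorem \ref{lines} now gives $K\cong L$.

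If $K=\RR$, every closed definable set $A$ is the fixed point set of the definable homeomorphism $y\mapsto y+\frac12\min(1,\operatorname{dist}(y,A))\,e_1$. So $\varphi$ induces an isomorphism between the lattices of closed definable sets, and Theorem \ref{main} applies.
\end{proof}

\begin{remark}
Up to the last paragraph of the proof of Theorem \ref{main}, multiplication in $\CK$ was needed only to make lines definable. That part of the argument therefore applies when $\CK$ is the ordered real vector space $\RR$. Since a disc is not semilinear, the semilinear and the semialgebraic subsets of $[0,1]^n$, $n\geq2$, form non-isomorphic Boolean algebras. By \cite{As} these algebras are back-and-forth equivalent.
\end{remark}

We end with the limits of the result. The bound $n\ge2$ is needed, as all o-minimal structures on $\RR$ define the same subsets of the line. An isomorphism need not be definable: any permutation of the points $(1/j,0)$ induces an automorphism of $\Def(\RR^2)$ in every o-minimal structure. We do not know whether Theorem \ref{main} remains true when both languages are uncountable.

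\end{document}
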